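\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Khat}[1]{\widehat{\mathrm{K}}_1(#1\langle T\rangle)}
\newcommand{\Rs}{\mathrm{R}s_!}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Unit $L$-functions via free algebras]
{Noncommutative unit $L$-functions via truncated free algebras}
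\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a perfect complex of \'etale sheaves on a variety over a finite field
of characteristic $p$, with coefficients in a possibly noncommutative adic
$\Z_p$-algebra $\Lambda$. Witte proved that the quotient of its $L$-function by
the $L$-function of its compactly supported cohomology lifts canonically to the
completed $\K_1$ of $\Lambda[T]$. We give a short proof of the full theorem.
The geometric input is still the commutative case, due to Emerton and Kisin.
The $\K$-theory of $p$-adic group rings is replaced by one elementary
computation with cyclic words.
\end{abstract}

\maketitle

Fix a finite field $\FF$ of characteristic $p$ and a separated scheme
$s\colon X\to\Spec\FF$ of finite type. A ring $\Lambda$ is called \emph{adic}
if the rings $\Lambda/\Jac(\Lambda)^k$ are finite and $\Lambda$ is their limit.
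A perfect complex $\cF^\bullet$ of $\Lambda$-sheaves on $X$ has an $L$-function
$L(\cF^\bullet,T)\in\K_1(\Lambda[[T]])$. When $\Lambda$ is a $\Z_p$-algebra,
this may differ from $L(\Rs\cF^\bullet,T)$. For finite commutative $\Lambda$,
Emerton and Kisin \cite{EK} proved that the quotient is a unit of $\Lambda[T]$.
For general $\Lambda$, the place of these units is taken by
\[
\Khat{\Lambda}=\varprojlim_I\K_1(\Lambda/I[T]),
\]
where $I$ runs through the open two-sided ideals. The map from this group to
$\K_1(\Lambda[[T]])$ can have a kernel. One therefore has both to find a
preimage of the quotient and to single one out.

\begin{thm}[Witte \cite{WUnit}; see Thm.~\ref{thm:main}]
There is exactly one assignment
$\cF^\bullet\mapsto Q(\cF^\bullet,T)\in\Khat{\Lambda}$, defined for all adic
$\Z_p$-algebras $\Lambda$ and all perfect complexes of $\Lambda$-sheaves on
$X$, which
\begin{enumerate}
\item lifts $L(\cF^\bullet,T)/L(\Rs\cF^\bullet,T)\in\K_1(\Lambda[[T]])$,
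\item is invariant under quasi-isomorphisms and multiplicative in short exact
sequences,
\item commutes with change of coefficients along complexes of bimodules.
\end{enumerate}
\end{thm}

Witte reduces the theorem to that of Emerton and Kisin by way of the group
rings $\Z_p[G]$. To find a preimage he uses maximal orders, the integral group
logarithm of Chinburg, Pappas and Taylor \cite{CPT1}, a theorem of Wall on
twisted group rings, and induction from $p$-$\mathbb{Q}_p$-elementary
subgroups. To remove the ambiguity he uses the homological description of
$\SK_1$ \cite{Oliver,CPT2}. Further results on the $\K$-theory of group rings
over Tate algebras are due to Burns and Kakde \cite{BK}.

We need none of these results. In place of group rings we use rings $B$ obtained
from a product of matrix algebras by adjoining free variables and truncating in
high degree. They have two properties.
\begin{itemize}
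\item The map $\K_1(B[T])\to\K_1(B[[T]])$ is injective, and its image is
detected by determinants over commutative rings (Prop.~\ref{prop:K1}). So over
$B$ the required preimage exists and is unique.
\item Every finite $\Z_p$-algebra is a quotient of some $B$ by a nilpotent
ideal, and on an affine scheme of characteristic $p$ monodromy representations
lift along such quotients (Lemma~\ref{lem:lift}).
\end{itemize}
We define $Q$ by lifting. Two lifts give the same answer because both come from
a third. Apart from the theorem of Emerton and Kisin, which we quote as Witte
does, the proof uses only the formalism needed to state the result and textbook
facts. No result of \cite{WUnit} is used.

Several ideas are borrowed. The plan of stratifying $X$, passing to a more
universal coefficient ring and reducing to \cite{EK} is Witte's. He also uses
cohomological $p$-dimension one, in order to kill $\SK_1$, following Fukaya and
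Kato \cite[Prop.~2.3.7]{FK}. Cyclic words govern Amitsur's expansion of the
characteristic polynomial \cite{Amitsur} and Angeltveit's computation of the
$\K$-theory of truncated free algebras over a perfect field \cite{Angeltveit}.
Our Lemma~\ref{lem:graded} is an elementary relative of these results, and of
the filtration and the trace property of the Witt vectors with coefficients of
Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP}. What appears to be new is
the step of lifting the sheaf to such an algebra, which settles existence and
uniqueness together.

\section{Preliminaries on \texorpdfstring{$\K_1$}{K1} and finite rings}
\label{sec:prelim}

Rings are associative with unity, modules are left modules, and $T$ is a
central variable. All $\K$-groups are written multiplicatively. A
\emph{$\Lambda'$-$\Lambda$-bimodule} is always assumed to be finitely generated
and projective over $\Lambda'$, and complexes of bimodules are bounded.

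Tensoring with such a bimodule $P$ gives homomorphisms
\[
\Psi_P\colon\K_1(\Lambda[T])\to\K_1(\Lambda'[T]),\qquad
\Psi_P\colon\K_1(\Lambda[[T]])\to\K_1(\Lambda'[[T]]).
\]
They compose according to the tensor product of bimodules and are
multiplicative in short exact sequences of bimodules. For a complex one has
\begin{equation}\label{eq:alt}
\Psi_{P^\bullet}(f)=\prod_i\Psi_{P^i}(f)^{(-1)^i}.
\end{equation}
We write $\phi_*$ for the map induced by a ring homomorphism $\phi$. Suppose
that $\Lambda$ and $\Lambda'$ are adic and that $I'\subset\Lambda'$ is an open
ideal. The complex $P^\bullet/I'P^\bullet$ has finite terms, so it is
annihilated by a power $I$ of $\Jac(\Lambda)$. The map
$\Psi_{P^\bullet}\colon\Khat{\Lambda}\to\Khat{\Lambda'}$ is defined by
\begin{equation}\label{eq:level}
\Psi_{\Lambda'/I'}\circ\Psi_{P^\bullet}
=\Psi_{P^\bullet/I'P^\bullet}\circ\Psi_{\Lambda/I},
\end{equation}
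where $\Psi_{\Lambda/I}$ is the projection to $\K_1(\Lambda/I[T])$.

The two lemmas of this section are standard.

\begin{lem}\label{lem:basic}
Let $I$ be a nilpotent two-sided ideal of a ring $E$.
\begin{enumerate}
\item The kernel of $\K_1(E)\to\K_1(E/I)$ is the image of $1+I$.
\item If $a\in I$ and $b\in E$, then $[1+ab]=[1+ba]$ in $\K_1(E)$.
\item For a finite commutative ring $C$, the determinant identifies
$\K_1(C[T])$ with $C[T]^\times$ and $\K_1(C[[T]])$ with $C[[T]]^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Elementary matrices lift, so a class in the kernel is represented by a
matrix congruent to $1$ modulo $I$. Row reduction makes it diagonal with
entries in $1+I$.

(2) Elementary operations transform
$\left(\begin{smallmatrix}1&-a\\ b&1\end{smallmatrix}\right)$ into both
$\operatorname{diag}(1+ab,1)$ and $\operatorname{diag}(1,1+ba)$.

(3) Modulo a nilpotent ideal, both rings are finite products of Euclidean
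domains. By (1), their $\K_1$ is generated by units.
\end{proof}

We write $W_n(k)$ for the Witt vectors of length $n$ of a finite field $k$.

\begin{lem}\label{lem:coeff}
Let $E$ be a finite ring with $p^nE=0$, and write
$E/\Jac(E)\cong\prod_i\Mat_{m_i}(k_i)$ with finite fields $k_i$. Put
$S=\prod_i\Mat_{m_i}(W_n(k_i))$. There is a homomorphism $S\to E$ inducing an
isomorphism $S/pS\cong E/\Jac(E)$.
\end{lem}
\begin{proof}
Orthogonal idempotents and matrix units lift modulo the nilpotent ideal
$\Jac(E)$ \cite[\S\S21, 23]{Lam}. Hence $E$ has a subring
$\prod_i\Mat_{m_i}(E_i)$ that surjects onto $E/\Jac(E)$, with $E_i$ local of
residue field $k_i$. A lift of a generator of $k_i^\times$ generates a
commutative local subring of $E_i$ with residue field $k_i$. By Hensel's lemma,
$W_n(k_i)$ maps to this subring, inducing the identity on $k_i$.
\end{proof}

\section{On \texorpdfstring{$\K_1(B[T])$}{K1(B[T])} for a truncated free algebra}

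Let $R=\Z/p^n$, and let $S=\prod_i\Mat_{m_i}(W_n(k_i))$ be a finite product as
above. Write $S\{x_1,\dots,x_r\}$ for the $R$-algebra obtained by freely
adjoining variables $x_j$ to $S$. The variables are required to commute neither
with each other nor with $S$. Thus a homomorphism from this algebra to another
$R$-algebra consists of a homomorphism from $S$ and $r$ arbitrary elements. We
give $S$ degree $0$ and each $x_j$ degree $1$.

\begin{defn}
A \emph{truncated free algebra} is a ring of the form
\[
B=S\{x_1,\dots,x_r\}/(\text{terms of degree}\geq N),\qquad N\geq1.
\]
It is a finite graded $\Z_p$-algebra with $B_0=S$.
\end{defn}

\begin{lem}\label{lem:cover}
Every finite $\Z_p$-algebra $E$ is the quotient of a truncated free algebra by
a nilpotent ideal.
\end{lem}
\begin{proof}
Take $S\to E$ from Lemma~\ref{lem:coeff}, let the images of the $x_j$ run
through $\Jac(E)$, and choose $N$ with $\Jac(E)^N=0$. This gives a surjection
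$B\to E$. Its kernel lies in the kernel $pS+B_{\geq1}$ of $B\to E/\Jac(E)$,
which is nilpotent.
\end{proof}

Fix $B$, and choose a basis $u_1,\dots,u_e$ of the free $R$-module $S$. We form
\emph{words} in the letters $y_{jl}$, $1\leq j\leq r$, $1\leq l\leq e$, and
evaluate them in $B$ by
\[
y_{jl}=x_ju_l.
\]
Then $B_d$ is spanned by the products $uw$ with $u\in S$ and $w$ a word of
length $d$. A \emph{cyclic word} is an orbit of words under rotation. Let
$\Omega_d$ be the finite set of cyclic words of length $d$, and choose a word
$w_\omega$ in each $\omega\in\Omega_d$.

For a commutative $R$-algebra $D$ and $d\geq1$, let $\Fil^d$ be the image of
$1+B_{\geq d}\otimes_RD$ in $\K_1(B\otimes_RD)$. Since $S$ is a retract of $B$,
Lemma~\ref{lem:basic}(1) gives
\begin{equation}\label{eq:split}
\K_1(B\otimes_RD)=\K_1(S\otimes_RD)\times\Fil^1,\qquad \Fil^N=1.
\end{equation}
A homomorphism $\tau\colon B\to\Mat_m(C)$, with $C$ a commutative $R$-algebra,
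induces $\det\tau\colon\K_1(B\otimes_RD)\to(C\otimes_RD)^\times$.

\begin{lem}\label{lem:graded}
Let $1\leq d<N$. For every commutative $R$-algebra $D$, the map
\[
D^{\Omega_d}\to\Fil^d/\Fil^{d+1},\qquad
(c_\omega)\mapsto\Big[1+\sum_\omega c_\omega w_\omega\Big],
\]
is an isomorphism. Moreover, for each $\omega\in\Omega_d$ there is a matrix
representation $\tau_\omega$ of $B$ over $R[t]/(t^{d+1})$, independent of $D$,
such that
\begin{equation}\label{eq:det}
\det\tau_\omega(f)=1+c_\omega t^d
\end{equation}
for every $f\in\Fil^d$, where $c_\omega$ is the $\omega$-coordinate of $f$.
\end{lem}
\begin{proof}
The map $a\mapsto[1+a]$ is a surjective homomorphism
$B_d\otimes_RD\to\Fil^d/\Fil^{d+1}$. By Lemma~\ref{lem:basic}(2) it kills
$ab-ba$ whenever $a$ and $b$ are homogeneous of total degree $d$. So we may
replace $uw$ by $wu$, which is an $R$-linear combination of words, and we may
then rotate each word. This proves surjectivity.

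To construct $\tau_\omega$, let $V$ be the free $R$-module whose basis is the
set $\omega$. For a letter $y$, let $\theta_y\in\End_R(V)$ send a basis word of
the form $w'y$ to $yw'$, and send the basis words not ending in $y$ to $0$. For
a word $w=y_1\cdots y_d$, the operator
$\theta_w=\theta_{y_1}\cdots\theta_{y_d}$ fixes a basis word equal to $w$ and
kills all others. Hence
\begin{equation}\label{eq:trace}
\tr\theta_w=1\ \text{ if }w\in\omega,\qquad\tr\theta_w=0\ \text{ otherwise}.
\end{equation}
Let $S$ act on $H=S\otimes_RV$ by left multiplication. Define $R$-linear maps
\[
\iota\colon V\to H,\quad\iota(z)=1\otimes z,\qquad
\eta_j\colon H\to V,\quad\eta_j(u_l\otimes z)=\theta_{y_{jl}}(z),
\]
so that $\eta_ju_l\iota=\theta_{y_{jl}}$. Letting $x_j$ act as $t\,\iota\eta_j$
defines a representation $\tau_\omega$ on the free module $H[t]/(t^{d+1})$. It
kills all terms of degree greater than $d$, so it is a representation of $B$,
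and $\det\tau_\omega$ is trivial on $\Fil^{d+1}$. For
$w=y_{j_1l_1}\cdots y_{j_dl_d}$, moving the first $\iota$ to the end gives
\[
\tr\tau_\omega(w)
=t^d\tr(\iota\eta_{j_1}u_{l_1}\cdots\iota\eta_{j_d}u_{l_d})=t^d\tr\theta_w .
\]
Since $\det(1+t^dZ)=1+t^d\tr Z$ modulo $t^{d+1}$ for any square matrix $Z$,
formula \eqref{eq:det} follows from \eqref{eq:trace}. It recovers each
$c_\omega$ from the class of $f$, which proves injectivity.
\end{proof}

\begin{prop}\label{prop:K1}
Let $B$ be a truncated free algebra.
\begin{enumerate}
\item The map $\K_1(B[T])\to\K_1(B[[T]])$ is injective.
\item An element $f\in\K_1(B[[T]])$ lies in its image if and only if
$\det\tau(f)\in C[T]^\times$ for all finite commutative local $R$-algebras $C$
and all homomorphisms $\tau\colon B\to\Mat_m(C)$.
\end{enumerate}
\end{prop}
\begin{proof}
As $B$ is finite, $B[T]$ and $B[[T]]$ are the rings $B\otimes_RD$ for $D=R[T]$
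and $D=R[[T]]$. The map respects the finite filtration \eqref{eq:split}. By
Morita invariance and Lemmas~\ref{lem:basic}(3) and~\ref{lem:graded}, it
induces on the graded pieces the inclusions
\[
\prod_iW_n(k_i)[T]^\times\subset\prod_iW_n(k_i)[[T]]^\times,\qquad
R[T]^{\Omega_d}\subset R[[T]]^{\Omega_d}.
\]
This proves (1).

The condition in (2) defines a subgroup containing the image. Let $f$ lie in
this subgroup. The condition for the projections
$B\to S\to\Mat_{m_i}(W_n(k_i))$ shows that, after dividing by an element of
$\K_1(S[T])$, we may assume $f\in\Fil^1$. If $f\in\Fil^d$ with $d<N$, the
condition for the $\tau_\omega$ and \eqref{eq:det} show that all coordinates
$c_\omega$ are polynomials. Dividing by
$[1+\sum c_\omega w_\omega]\in\K_1(B[T])$ then moves $f$ into $\Fil^{d+1}$.
After finitely many steps we reach $\Fil^N=1$.
\end{proof}

\section{Perfect complexes and their \texorpdfstring{$L$}{L}-functions}

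We use the definitions of \cite[\S\S4, 6]{WL}. All schemes are separated and of
finite type over $\FF$. For finite $\Lambda$, a complex of \'etale sheaves of
$\Lambda$-modules is \emph{strictly perfect} if it is bounded with flat
constructible terms, and \emph{perfect} if it is quasi-isomorphic to such a
complex. For adic $\Lambda$, a perfect complex is a system
$(\cF_I^\bullet)$ of DG-flat perfect complexes over the finite quotients
$\Lambda/I$, compatible under extension of scalars. The group
$\K_0(X,\Lambda)$ is generated by these systems, with relations given by
levelwise quasi-isomorphisms and short exact sequences. Tensor products give
maps $\Psi_{P^\bullet}\colon\K_0(X,\Lambda)\to\K_0(X,\Lambda')$, which again
satisfy \eqref{eq:alt} and \eqref{eq:level}.

\begin{lem}\label{lem:K0}
For finite $\Lambda$, the group $\K_0(X,\Lambda)$ is the Grothendieck group of
the exact category of flat constructible sheaves of $\Lambda$-modules on $X$.
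\end{lem}
\begin{proof}
We recall the standard argument. A perfect complex receives a quasi-isomorphism
from a bounded above complex $\mathcal{K}^\bullet$ of flat constructible
sheaves \cite[Rapport, 4.6, 4.7]{SGA}. The canonical truncation of
$\mathcal{K}^\bullet$ in a sufficiently low degree is strictly perfect, and any
finitely many maps from $\mathcal{K}^\bullet$ to bounded complexes factor
through it. So a morphism between strictly perfect complexes in the derived
category is represented by a roof of strictly perfect complexes. The
alternating product of the classes of the terms is trivial for an acyclic
strictly perfect complex, since its cocycle sheaves are flat by descending
induction. Taking cones, we see that this product is invariant under
isomorphisms in the derived category and multiplicative in distinguished
triangles. It therefore defines an inverse of the obvious map.
\end{proof}

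A \emph{partition} of $X$ is a decomposition into finitely many disjoint
reduced locally closed subschemes $j_i\colon X_i\to X$. For finite $\Lambda$
and $A\in\K_0(X,\Lambda)$ we have
\begin{equation}\label{eq:part}
A=\prod_i j_{i!}(A|_{X_i}).
\end{equation}
Indeed, if $X$ is nonempty, some $X_i$ contains a nonempty open subset of $X$.
Remove it by the excision sequence and use noetherian induction.

The $L$-function of a flat constructible sheaf over a finite ring is the Euler
product
\[
L(\cF,T)=\prod_{x}\big[1-\mathrm{Fr}_xT^{\deg x}\,\big|\,\cF_{\bar x}[[T]]\big]^{-1}
\in\K_1(\Lambda[[T]])
\]
over the closed points of $X$, where $\mathrm{Fr}_x$ is the geometric
Frobenius. It extends multiplicatively to $\K_0(X,\Lambda)$. For adic $\Lambda$
it is defined level by level, by means of the identification
\begin{equation}\label{eq:lim}
\K_1(\Lambda[[T]])=\varprojlim_I\K_1(\Lambda/I[[T]])
\end{equation}
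from \cite[\S1.5]{FK}. The same identification defines the map
$\Khat{\Lambda}\to\K_1(\Lambda[[T]])$. Put
\[
v(A)=L(A,T)/L(\Rs A,T).
\]
This is a homomorphism, and for a locally closed immersion $j$ it satisfies
\begin{equation}\label{eq:v}
v(\Psi_{P}A)=\Psi_{P}\,v(A),\qquad v(j_!A)=v(A).
\end{equation}
Both identities hold for $L$, one Euler factor at a time. They pass to $v$ by
the projection formula and the transitivity of direct images with proper
support.

\begin{thm}[Emerton and Kisin {\cite[Thm.~1.5]{EK}}]\label{thm:EK}
Let $C$ be a finite commutative local $\Z_p$-algebra with maximal ideal
$\mathfrak{m}$. For every $A\in\K_0(X,C)$,
\[
v(A)\in1+\mathfrak{m}TC[T]\subset C[T]^\times.
\]
\end{thm}

In \cite{EK} this is stated for any separated morphism of $\FF_p$-schemes of
finite type, with degrees taken over $\FF_p$. Applied to $s$, it gives the
assertion with $T$ replaced by $T^{[\FF:\FF_p]}$ in $v(A)$, which is
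equivalent.

\section{The construction of \texorpdfstring{$Q$}{Q}}

\begin{thm}\label{thm:main}
There is a unique family of homomorphisms
\[
\K_0(X,\Lambda)\to\Khat{\Lambda},\qquad A\mapsto Q(A,T),
\]
indexed by the adic $\Z_p$-algebras $\Lambda$, such that for all
$A\in\K_0(X,\Lambda)$:
\begin{enumerate}
\item $Q(A,T)$ maps to $L(A,T)/L(\Rs A,T)$ in $\K_1(\Lambda[[T]])$;
\item $\Psi_{P^\bullet}\,Q(A,T)=Q(\Psi_{P^\bullet}A,T)$ for every adic
$\Z_p$-algebra $\Lambda'$ and every bounded complex $P^\bullet$ of
$\Lambda'$-$\Lambda$-bimodules that are finitely generated and projective
over $\Lambda'$.
\end{enumerate}
\end{thm}

The link with Prop.~\ref{prop:K1} is the following lemma.

\begin{lem}\label{lem:lift}
Let $\pi$ be the fundamental group of a connected affine $\FF$-scheme $U$, let
$E$ be a finite $\Z_p$-algebra, and let $\rho\colon\pi\to E^\times$ be a
continuous homomorphism. There are a truncated free algebra $B$, a ring
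homomorphism $\phi\colon B\to E$ and a continuous homomorphism
$\sigma\colon\pi\to B^\times$ with $\phi\sigma=\rho$.
\end{lem}

We call any such triple $(B,\phi,\sigma)$ a \emph{lift} of $\rho$, whether or
not $\phi$ is surjective.

\begin{proof}
Choose $\phi$ as in Lemma~\ref{lem:cover}. Then $B^\times\to E^\times$ is
surjective, and its kernel $1+\ker\phi$ is a finite $p$-group. Homomorphisms
from a profinite group with $\cd_p\leq1$ lift along every such surjection
\cite[I, \S3.4, Prop.~16]{Serre}.

The bound $\cd_p\pi\leq1$ is well known. A connected finite \'etale cover $U'$
of $U$ is affine, so $\HH^2(U',\FF_p)=0$ by the Artin--Schreier sequence. The
Hochschild--Serre spectral sequence of the universal cover embeds
$\HH^2(\pi_1(U'),\FF_p)$ into this group. Passing to the limit gives
$\HH^2(\pi_p,\FF_p)=0$ for a Sylow pro-$p$ subgroup $\pi_p$ of $\pi$, and this
is equivalent to the bound \cite[I, \S\S3.3, 4.1]{Serre}.
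\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--4 all coefficient rings are finite $\Z_p$-algebras, so that
$\Khat{\Lambda}=\K_1(\Lambda[T])$.

\smallskip
\emph{Step 1. Truncated free algebras.}
Let $B$ be a truncated free algebra, $Y$ a scheme and $A\in\K_0(Y,B)$. A
homomorphism $\tau\colon B\to\Mat_m(C)$ as in Prop.~\ref{prop:K1} makes the row
vectors $C^m$ into a $C$-$B$-bimodule. By \eqref{eq:v} and
Theorem~\ref{thm:EK},
\[
\det\tau(v(A))=v(\Psi_{C^m}A)\in C[T]^\times.
\]
By Prop.~\ref{prop:K1}, $v(A)$ has a unique preimage $q(A)\in\K_1(B[T])$.
Uniqueness, \eqref{eq:part} and \eqref{eq:v} imply
\begin{equation}\label{eq:q}
\psi_*q(A)=q(\psi_*A),\qquad q(A)=\prod_iq(A|_{Y_i})
\end{equation}
for every ring homomorphism $\psi$ between truncated free algebras and every
partition $(Y_i)$ of $Y$.

\smallskip
\emph{Step 2. Locally constant sheaves on an affine scheme.}
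Let $U$ be connected and affine, and let $\cF$ be a locally constant, flat,
constructible sheaf of $\Lambda$-modules on $U$. A \emph{model} of $\cF$ is a
triple $(B,\cG,P)$ consisting of a truncated free algebra $B$, a sheaf $\cG$ of
$B$-modules on $U$ that is locally free of rank one, and a
$\Lambda$-$B$-bimodule $P$ with $P\otimes_B\cG\cong\cF$. We claim that models
exist and that
\[
Q_U(\cF)=\Psi_P\,q(\cG)\in\K_1(\Lambda[T])
\]
does not depend on the model.

Fix a geometric point of $U$. Let $\pi$ be the fundamental group and $M$ the
stalk of $\cF$ at this point. The finite ring
$E=\End_\Lambda(M)^{\mathrm{op}}$ acts on $M$ from the right, and
$m\rho(g)=g^{-1}m$ defines a homomorphism $\rho\colon\pi\to E^\times$. For
$\sigma\colon\pi\to B^\times$, let $\cG_\sigma$ be the sheaf with stalk $B$ on
which $g$ acts by $b\mapsto b\sigma(g)^{-1}$. A lift $(B,\phi,\sigma)$ of
$\rho$ gives the model $(B,\cG_\sigma,M)$, with $B$ acting on $M$ through
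$\phi$. So models exist by Lemma~\ref{lem:lift}. Every model is isomorphic to
one of this form, since a generator of the stalk of $\cG$ identifies $\cG$ with
some $\cG_\sigma$ and $P$ with $M$. The element attached to this model is the
image of $\phi_*q(\cG_\sigma)$ under
$\Psi_M\colon\K_1(E[T])\to\K_1(\Lambda[T])$.

Now take two lifts $(B_i,\phi_i,\sigma_i)$, $i=1,2$. Apply
Lemma~\ref{lem:lift} to
\[
(\sigma_1,\sigma_2)\colon\pi\to(B_1\times_EB_2)^\times.
\]
We obtain $\sigma\colon\pi\to B^\times$ and $\psi_i\colon B\to B_i$ with
$\psi_i\sigma=\sigma_i$ and $\phi_1\psi_1=\phi_2\psi_2$. By \eqref{eq:q},
\[
\phi_{1*}q(\cG_{\sigma_1})=(\phi_1\psi_1)_*q(\cG_\sigma)
=(\phi_2\psi_2)_*q(\cG_\sigma)=\phi_{2*}q(\cG_{\sigma_2}).
\]
This proves the claim. Choosing suitable models, we get four properties.
\begin{enumerate}
\item[(a)] $Q_U(\cF)$ maps to $v(\cF)$. This follows from \eqref{eq:v}.
\item[(b)] $Q_U(P'\otimes_\Lambda\cF)=\Psi_{P'}Q_U(\cF)$ for every
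$\Lambda'$-$\Lambda$-bimodule $P'$. Use the model
$(B,\cG,P'\otimes_\Lambda P)$.
\item[(c)] $Q_U(\cF)=\prod_iQ_{U_i}(\cF|_{U_i})$ for every partition of $U$
into connected affine parts. Use the models $(B,\cG|_{U_i},P)$ and
\eqref{eq:q}.
\item[(d)] $Q_U(\cF)=Q_U(\cF')Q_U(\cF'')$ for every exact sequence
$0\to\cF'\to\cF\to\cF''\to0$ of such sheaves. Indeed, $\rho$ takes values in
the units of the subring of $E$ that preserves the stalk $M'$ of $\cF'$. Apply
Lemma~\ref{lem:lift} to this subring. We get models of the three sheaves with
the same $B$ and $\cG$, whose bimodules form an exact sequence
$0\to M'\to M\to M''\to0$.
\end{enumerate}

\smallskip
\emph{Step 3. Existence over finite rings.}
For a flat constructible sheaf $\cF$ on $X$, choose a partition of $X$ into
connected affine parts $U_i$ on which $\cF$ is locally constant, and set
\[
Q(\cF,T)=\prod_iQ_{U_i}(\cF|_{U_i}).
\]
Two such partitions have a common refinement of the same kind, so by (c) the
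choice does not matter. By (d), applied to a partition adapted to all three
terms, $Q$ is multiplicative in short exact sequences. By Lemma~\ref{lem:K0} it
defines a homomorphism on $\K_0(X,\Lambda)$. Property (1) follows from (a),
\eqref{eq:part} and \eqref{eq:v}. Property (2) follows from (b) and
\eqref{eq:alt}.

\smallskip
\emph{Step 4. Uniqueness over finite rings.}
By Lemma~\ref{lem:K0}, \eqref{eq:part} and the existence of models,
$\K_0(X,\Lambda)$ is generated by classes $\Psi_PA$, where
$A=[j_!\cG]\in\K_0(X,B)$ and $B$ is a truncated free algebra. Property (1) and
Prop.~\ref{prop:K1}(1) force $Q(A,T)=q(A)$. Property (2) then determines
$Q(\Psi_PA,T)$.

\smallskip
\emph{Step 5. Adic rings.}
For adic $\Lambda$, property (2) forces the definition
\[
Q(A,T)=\big(Q(\Psi_{\Lambda/I}A,T)\big)_I.
\]
By (2) for finite rings the components are compatible, so this is a
homomorphism to $\Khat{\Lambda}$. Property (1) follows from the finite case and
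\eqref{eq:lim}. Property (2) follows from the finite case and \eqref{eq:level}.
\end{proof}

\section{A complement for the noncommutative main conjecture}

In \cite[\S5]{WUnit}, Witte combines Theorem~\ref{thm:main} with the results of
\cite{WMC} to obtain a noncommutative Iwasawa main conjecture. That deduction
needs two more properties of $Q$ \cite[Props.~4.2, 5.4]{WUnit}, whose proofs
there return to $\SK_1$ of group rings. They too follow from the present
method.

Let $z$ be a central unit of $\Lambda$. Write $A(z)$ for the twist of $A$ by
the character of the absolute Galois group of $\FF$ that sends the geometric
Frobenius to $z$.

\begin{prop}
Let $\Lambda$ be an adic $\Z_p$-algebra and $A\in\K_0(X,\Lambda)$.
\begin{enumerate}
\item Replacing $\FF$ by a subfield $\FF'$ replaces $Q(A,T)$ by
$Q(A,T^{[\FF:\FF']})$.
\item $Q(A(z),T)=Q(A,zT)$ for every central unit $z$ of $\Lambda$.
\end{enumerate}
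\end{prop}
\begin{proof}
Both statements hold for $v$, by the Euler product and the projection formula.
So (1) follows from the uniqueness in Theorem~\ref{thm:main} over $\FF'$.

For (2) we may assume that $\Lambda$ is finite and, as in Step~4, that
$A=\Psi_PA'$ with $A'\in\K_0(X,B)$ for a truncated free algebra $B$. Let
$\Delta$ be the finite cyclic group generated by $z$. Its action makes $P$ a
$\Lambda$-$B[\Delta]$-bimodule, and the resulting change of rings commutes with
twisting by $z$ and with $T\mapsto zT$. After extending the scalars of $A'$, we
may therefore assume $\Lambda=B[\Delta]$. The proof of Prop.~\ref{prop:K1}(1),
with $D=R[\Delta][T]$ and $D=R[\Delta][[T]]$, shows that
$\K_1(\Lambda[T])\to\K_1(\Lambda[[T]])$ is injective for this ring. So the
identity for $v$ implies the identity for $Q$.
\end{proof}

If $f$ is a cyclotomic covering of $X$ with group $\Gamma$ and geometric
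Frobenius $\gamma\in\Gamma$, then $f_!f^*A$ is the twist of
$\Psi_{\Lambda[[\Gamma]]}A$ by $\gamma^{-1}$. Thus (2) contains
\cite[Prop.~5.4]{WUnit}. The rest of Witte's deduction, which we do not repeat,
applies unchanged.

\end{document}
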